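\documentclass[a4paper,reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,esint,geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}

\title[The sharp sup+inf inequality for the $n$-Liouville equation]{The sharp sup+inf inequality and a Wolff potential formula for the $n$-Liouville equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the inequality $\sup_K u+(n-1)\inf_\Omega u\le C$ for all solutions of $-\Delta_n u=he^u$, with no assumption on their mass or boundary values. The positive weight $h$ only needs to have logarithmic mean oscillation, and the logarithmic rate is optimal. For measurable weights $a\le h\le b$ we find the best coefficient of $\inf_\Omega u$ and prove the inequality with that coefficient. A key tool is a substitute for Green's formula: an $n$-superharmonic function with zero boundary values equals its normalized Wolff potential, up to an additive error controlled by the total mass. We also find the best additive constant in the blow-up limit, and extend mass quantization to weights of vanishing mean oscillation.
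\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded open set. This paper deals with a priori bounds for the $n$-Liouville equation
\begin{equation}\label{eq}
-\Delta_n u=h(x)e^u\quad\hbox{in }\Omega,
\end{equation}
where $\Delta_n u=\operatorname{div}(|\nabla u|^{n-2}\nabla u)$ and $h\ge0$ is bounded and measurable. By a solution we mean a weak solution in $W^{1,n}_{loc}(\Omega)$; it is locally of class $C^{1,\alpha}$ by \cite{Dib,Ser,Tol}. We write $B_r=B_r(0)$ and $\omega_n=|B_1|$, and $g_B$ denotes the mean of a function $g$ on a ball $B$.

\medskip
Consider solutions $u_k$ with weights $0\le h_k\le b$ and $\sup_k\int_\Omega e^{u_k}<\infty$. By the concentration-compactness alternative of \cite{BM} ($n=2$) and \cite{AP} ($n\ge3$), a subsequence either is locally bounded from above or blows up on a finite set $\mathcal S$. In the second case
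\begin{equation}\label{conc}
u_k\to-\infty\ \hbox{ locally uniformly in }\Omega\setminus\mathcal S,\qquad h_ke^{u_k}\rightharpoonup\sum_{p\in\mathcal S}\beta_p\delta_p .
\end{equation}
The limiting profiles were classified by Esposito \cite{Esp}. For a constant $c>0$, the solutions of $-\Delta_nU=ce^U$ in $\R^n$ with $\int e^U<\infty$ are the bubbles
\begin{equation}\label{bubble}
U(y)=n\log\lambda-n\log\Big(1+(c/c_n)^{\frac1{n-1}}|\lambda(y-y_0)|^{\frac n{n-1}}\Big),\qquad c_n=n\Big(\frac{n^2}{n-1}\Big)^{n-1},
\end{equation}
with $\lambda>0$ and $y_0\in\R^n$. They all satisfy $\int_{\R^n}ce^U=c_n\omega_n$.

\medskip
The analysis of \eqref{conc} has been based on inequalities of the form
\begin{equation}\label{si}
\max_Ku+C_1\inf_\Omega u\le C_2,\qquad K\subset\Omega\hbox{ compact},
\end{equation}
for weights in $\Lambda_{a,b}=\{h\in L^\infty(\Omega):\ a\le h\le b\}$, $0<a\le b$. In the plane, \eqref{si} is due to Shafrir \cite{Sha}, and Brezis, Li and Shafrir \cite{BLS} reached $C_1=1$ for Lipschitz weights. Chen and Lin \cite{CL} then obtained $C_1=\sqrt\sigma$ whenever
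\begin{equation}\label{CL}
\frac{h(x)}{h(y)}\le\sigma+\frac{B}{|\log|x-y||}\qquad\hbox{for $|x-y|$ small}.
\end{equation}

For $n\ge3$, Esposito and Lucia \cite{EL1} proved \eqref{si} for every $C_1>n-1$ and equicontinuous families of weights, and asked about $C_1=n-1$. An anisotropic version of their result is in \cite{HLYZ}. In the recent paper \cite{EL2} they reach $C_1=n-1$ for weights with a logarithmic modulus of continuity, but only among solutions with
\begin{equation}\label{extra}
\osc_{\partial\Omega}u\le M,\qquad\int_\Omega e^u\le M,
\end{equation}
and with $C_2$ depending on $M$. They leave the removal of \eqref{extra} as an open problem.

\medskip
Our first result solves this problem, and covers discontinuous weights as well. For $\sigma\ge1$, let $\Lambda^\sigma_{a,b}$ be the set of measurable $h$ such that $V\le h\le\sigma V$ for some $V\in\Lambda_{a,b}$ with
\begin{equation}\label{LMO}
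\fint_{B_r(x)}|V-V_{B_r(x)}|\le\frac{b}{\log(1/r)}\qquad\hbox{whenever }B_r(x)\subset\Omega,\ r\le\tfrac12 .
\end{equation}
Let $\kappa_\sigma$ be the unique solution $\kappa\ge n-1$ of
\begin{equation}\label{kappa}
\Big(1+\frac1\kappa\Big)^{n-1}\Big(1-\frac{n-1}\kappa\Big)=1-\frac1\sigma .
\end{equation}
Thus $\kappa_1=n-1$ in every dimension, and $\kappa_\sigma=\sqrt\sigma$ when $n=2$.

\begin{thm}\label{main}
Let $0<a\le b$ and $\sigma\ge1$. There is $C=C(n,a,b,\sigma)$ such that every solution of \eqref{eq} with $h\in\Lambda^\sigma_{a,b}$ satisfies
\begin{equation}\label{ball}
u(x)+\kappa_\sigma\inf_{B_r(x)}u+n(1+\kappa_\sigma)\log r\le C\qquad\hbox{whenever }B_r(x)\subset\Omega,\ r\le\tfrac12 .
\end{equation}
In particular, \eqref{si} holds, with $C_2=C_2(n,a,b,\dist(K,\partial\Omega))$, in the following cases:
\begin{enumerate}
\item[(i)] $C_1=n-1$ and $h\in\Lambda^1_{a,b}$;
\item[(ii)] $C_1=\kappa_{b/a}$ and $h\in\Lambda_{a,b}$.
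\end{enumerate}
\end{thm}

Case (ii) corresponds to $V\equiv a$. Applied on small balls, it gives back the inequality of \cite{EL1}. Up to enlarging $b$, case (i) contains Lipschitz, H\"older and log-continuous weights. It also contains discontinuous ones, such as $2+\sin\log\log(1/|x|)$ near the origin, and for these the result seems to be new even when $n=2$.

Weights in $\Lambda_{a,b}$ satisfying \eqref{CL} are covered too. Indeed, choose a concave modulus $\varphi$, with $\varphi(r)=O(1/\log\frac1r)$ as $r\to0$, such that $\log h(x)-\log h(y)\le\log\sigma+\varphi(|x-y|)$ for all $x,y$. Then set $\log V(x)=\inf_y\{\log h(y)+\varphi(|x-y|)\}$.

\medskip
Neither the coefficient nor the logarithmic rate can be improved.

\begin{thm}\label{opt}
Let $\Omega=B_1$ and $\sigma\ge1$.
\begin{enumerate}
\item[(i)] If $0<C_1<\kappa_\sigma$, then $u(0)+C_1\inf_\Omega u$ is not bounded from above among the solutions of \eqref{eq} with $1\le h\le\sigma$.
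\item[(ii)] Let $\varphi$ be a concave modulus of continuity with $\limsup_{r\to0}\varphi(r)\log\frac1r=\infty$. Then $u(0)+\kappa_\sigma\inf_\Omega u$ is not bounded from above among the solutions with $V\le h\le\sigma V$, where $V$ ranges over the functions in $\Lambda_{1,2}$ with modulus $\varphi$.
\end{enumerate}
\end{thm}

In the blow-up limit we can also identify the best additive constant.

\begin{thm}\label{add}
Let $u_k$ solve \eqref{eq} in $B_1$, with weights $h_k\in\Lambda_{a,b}$ having a common modulus of continuity $\varphi(r)=o(1/\log\frac1r)$. If $u_k(0)\to+\infty$, then
$$\limsup_{k\to\infty}\Big\{u_k(0)+(n-1)\inf_{B_1}u_k+n\log h_k(0)\Big\}\le n\log c_n .$$
Equality holds for the bubbles \eqref{bubble} with $y_0=0$ and $\lambda\to\infty$.
\end{thm}

This statement is only asymptotic. For $n=2$ and $h\equiv1$ the bound holds for every single solution, as one sees from Liouville's formula (compare \cite{FKR}). We have not been able to decide whether the same is true for $n\ge3$.

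\medskip
The obstacle pointed out in \cite{EL1,EL2} is the lack of a Green formula. The Wolff potential estimates of Kilpel\"ainen and Mal\'y \cite{KM} lose a multiplicative constant, which is too much here. We show that the loss can be made additive. For $f\ge0$ put
\begin{equation}\label{m}
m(r)=\Big(\frac1{n\omega_n}\int_{B_r}f\Big)^{\frac1{n-1}} .
\end{equation}

\begin{thm}\label{wolff}
There is $C_*=C_*(n)$ with the following property. If $0\le f\in L^\infty(B_R)$ and $u\in W^{1,n}(B_R)\cap C(\overline{B_R})$ solves $-\Delta_nu=f$, then for all $0\le r\le R$
\begin{equation}\label{W}
\min_{\partial B_R}u-C_*m(R)\ \le\ \min_{|x|\le r}u-\int_r^Rm(s)\frac{ds}s\ \le\ \max_{\partial B_R}u+C_*m(R).
\end{equation}
The first inequality only requires $-\Delta_nu\ge f$.
\end{thm}

For $r=0$ this compares $u(0)$ with the Wolff potential of $f$. The closest results known to us are the following two. Ma and Qing \cite{MQ} determine the leading term of an $n$-superharmonic function at a singular point. In \cite{EL2}, $u$ is compared in a blow-up regime with its ``nonlinear spherical average'' $\tilde u(r)=\fint_{\partial B_R}u+\int_r^Rm(s)\frac{ds}s$. Theorem \ref{wolff} bounds $\min_{|x|\le r}u-\tilde u(r)$ for arbitrary $f\geq 0$.

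\medskip
Finally, Li and Shafrir \cite{LS} ($n=2$) and Esposito and Lucia \cite{EL1} showed that $\beta_p\in c_n\omega_n\mathbb N$ in \eqref{conc} if the $h_k$ are continuous and converge locally uniformly. Theorem \ref{wolff} gives a short proof under a weaker assumption.

\begin{thm}\label{quant}
Let $u_k$ solve \eqref{eq} with $0\le h_k\le b$ and $\sup_k\int_\Omega e^{u_k}<\infty$, and let \eqref{conc} hold. Let $p\in\mathcal S$ and assume that
\begin{equation}\label{VMO}
\fint_{B_{r_k}(x_k)}|h_k-(h_k)_{B_{r_k}(x_k)}|\to0\qquad\hbox{whenever }x_k\to p,\ r_k\to0 .
\end{equation}
Then $\beta_p\in c_n\omega_n\mathbb N$.
\end{thm}

Section \ref{sW} contains the proof of Theorem \ref{wolff}. In Section \ref{sS} we prove Theorem \ref{main}. There we follow the planar scheme of Chen and Lin \cite{CL} (small mass in the neck, decay, isoperimetric inequality), with Theorem \ref{wolff} in the place of Green's formula. Section \ref{sO} treats optimality and Section \ref{sQ} quantization. The standard selection of bubbles is recalled in the appendix.

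\section{The Wolff potential estimate}\label{sW}
In this section all constants depend only on $n$. For $0<\rho\le R$ let $v_\rho\in W^{1,n}_0(B_\rho)$ solve $-\Delta_nv_\rho=f$. Then $v_\rho\ge0$, and $v_\rho\in C^1(\overline{B_\rho})$ by \cite{Lie}. By the weak comparison principle, a solution of $-\Delta_nu=f$ satisfies
\begin{equation}\label{comp}
\min_{\partial B_\rho}u+v_\rho\le u\le\max_{\partial B_\rho}u+v_\rho\qquad\hbox{in }B_\rho,
\end{equation}
and the first inequality also holds for supersolutions.

The idea is to compare $v_\rho$ with its own minimum on spheres. Write $x=e^{-t}\theta$, with $t\ge0$ and $\theta$ in the unit sphere $S$. Put $D=(\partial_t,\nabla_\theta)$, and for $v=v_1$ set
$$\ell(t)=\min_Sv(t,\cdot),\qquad\bar v(t)=\fint_Sv(t,\cdot),\qquad Z(t)=\osc_Sv(t,\cdot),\qquad q(t)=m(e^{-t}).$$
By the minimum principle, $\ell(t)$ is also the minimum of $v$ on $\{|x|\le e^{-t}\}$.

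\begin{lm}\label{key}
Assume $R=1$ and $m(1)=1$. Then $0\le\ell'\le1$, and there is a function $J\ge0$ with $\int_0^\infty J\,dt\le C$ such that, for a.e. $t>0$,
\begin{gather}
Z\le C(1+J)^2,\qquad|\bar v'-q|\le C(1+J),\label{ka}\\
|\bar v'-q|\le CJ\qquad\hbox{if }q(t)\ge\tfrac12 .\label{kb}
\end{gather}
\end{lm}

\begin{proof}
Let $A(\xi)=|\xi|^{n-2}\xi$. In the new variables the equation reads
\begin{equation}\label{weak}
\int_0^\infty\fint_SA(Dv)\cdot D\phi\,dt=\frac1{n\omega_n}\int_{B_1}f\phi
\end{equation}
for all $\phi$ that are Lipschitz in $x$ and vanish on $\partial B_1$. Radial test functions give
\begin{equation}\label{flux}
\fint_S|Dv|^{n-2}\partial_tv=q(t)^{n-1}\qquad\hbox{for all }t\ge0 .
\end{equation}
The function $\ell$ is nondecreasing, and it is Lipschitz as a function of $x$. Affine functions of $t$ are $n$-harmonic, so comparison on annuli shows that $\ell$ is concave. At $t=0$ we have $v=\ell=0$, hence $\ell'(0^+)\le\partial_tv(0,\theta)=|Dv(0,\theta)|$ for all $\theta$. Then \eqref{flux} yields $0\le\ell'\le1$.

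Let $z=v-\ell\ge0$. We use the bounded test function $\phi=1-(1+z)^{-1/2}$, in the spirit of \cite{BG}. The right-hand side of \eqref{weak} is at most $1$. The spherical mean $\bar\phi$ is nonnegative and vanishes at $t=0$, and $(\ell')^{n-1}$ is nonnegative and nonincreasing. Therefore
$$\int_0^\infty\fint_SA(D\ell)\cdot D\phi\,dt=\int_0^\infty(\ell')^{n-1}\bar\phi'\,dt\ge0 .$$
We subtract this from \eqref{weak} and use $(A(\eta+\xi)-A(\eta))\cdot\xi\ge C^{-1}(|\eta|+|\xi|)^{n-2}|\xi|^2$. This gives $\int_0^\infty J\,dt\le C$ for
$$J(t)=\fint_S\frac{(\ell'+|Dz|)^{n-2}|Dz|^2}{(1+z)^{3/2}} .$$

Fix $t$ at which $\ell$ is differentiable. The function $z(t,\cdot)$ has minimum $0$ and maximum $Z$. Since $n>\dim S$, Morrey's inequality applies to $(1+z)^{1-\frac3{2n}}$ and gives $(1+Z)^{1-\frac3{2n}}\le1+CJ^{1/n}$. Hence
\begin{equation}\label{I}
1+Z\le C(1+J)^{\frac2{2n-3}},\qquad I:=\fint_S(\ell'+|Dz|)^{n-2}|Dz|^2\le C(1+J)^{\frac3{2n-3}}J .
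\end{equation}
This proves the bound on $Z$. If $n=2$, then \eqref{flux} says that $\bar v'=q$, and we are done. If $n\ge3$, then
$$|\bar v'-q|\le2+I^{1/n}\le C(1+J)^{\frac2{2n-3}}\le C(1+J),$$
which completes \eqref{ka}.

It now suffices to prove \eqref{kb} when $J\le\epsilon_0$, for a small $\epsilon_0(n)>0$. In that case $I\le CJ$. By \eqref{flux},
$$\tfrac12\le q\le\Big(\fint_S|Dv|^{n-1}\Big)^{\frac1{n-1}}\le\ell'+I^{1/n},$$
so $\ell'\ge\frac14$ if $\epsilon_0$ is small. The second derivatives of $A$ are bounded by $C|\xi|^{n-3}$, and Taylor's formula gives
$$\big||Dv|^{n-2}\partial_tv-(\ell')^{n-1}-(n-1)(\ell')^{n-2}\partial_tz\big|\le C(\ell'+|Dz|)^{n-3}|Dz|^2 .$$
Put $d=\fint_S\partial_tz=\bar v'-\ell'$. Averaging, and using $\ell'\ge\frac14$, we get
$$q^{n-1}-(\ell')^{n-1}=(n-1)(\ell')^{n-2}d+O(J),\qquad d^2\le CI\le CJ .$$
It follows that $|q-\ell'|\le CJ^{1/2}$. Hence the left-hand side of the first relation equals $(n-1)(\ell')^{n-2}(q-\ell')+O(J)$. We conclude that $q-\ell'=d+O(J)$, which is \eqref{kb}.
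\end{proof}

\begin{proof}[Proof of Theorem \ref{wolff}]
By continuity we may fix $r>0$. For $r\le\rho\le R$ set
$$e(\rho)=\min_{|x|\le r}v_\rho-\int_r^\rho m(s)\frac{ds}s .$$
By \eqref{comp} it suffices to show that $|e(R)|\le C_*m(R)$.

If $m(\rho)=0$ then $e(\rho)=0$. Otherwise Lemma \ref{key} applies to $v_\rho(\rho x)/m(\rho)$. The bound $\ell'\le1$ shows that both terms of $e(\rho)$ lie in $[0,m(\rho)\log\frac\rho r]$. So there is a smallest constant $K<\infty$ such that $|e(\rho)|\le Km(\rho)$ for all $\rho\in[r,R]$. We claim that $K\le C+K/2$, which proves the theorem.

Take $\rho$ with $m(\rho)>0$ and rescale so that $\rho=1$ and $m(1)=1$. Let $T=\log\frac1r$, and choose $t_*$ with $q(t_*)=\frac12$. By \eqref{ka} and \eqref{kb},
\begin{equation}\label{mean}
\Big|\bar v(\tau)-\int_0^\tau q\,dt\Big|\le C\qquad\hbox{for }0\le\tau\le t_*+1 .
\end{equation}
Moreover, every interval of length one contains some $\tau$ with $Z(\tau)\le C$.

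If $T\le t_*+1$, choose such a $\tau$ in $[T-1,T]$, or take $\tau=0$ if $T\le1$. Since $\ell'$ and $q$ lie in $[0,1]$, we obtain $\ell(T)=\bar v(\tau)+O(1)=\int_0^Tq\,dt+O(1)$. That is, $|e(1)|\le C$.

If $T>t_*+1$, choose such a $\tau$ in $[t_*,t_*+1]$ and let $\rho'=e^{-\tau}$. Then $\rho'>r$ and $m(\rho')\le\frac12$. By \eqref{comp} and \eqref{mean},
$$v=v_{\rho'}+\int_0^\tau q\,dt+O(1)\qquad\hbox{in }B_{\rho'} .$$
Hence $|e(1)|\le|e(\rho')|+C\le K/2+C$, and the claim follows.
\end{proof}

Applying the first inequality in \eqref{W} to $f\chi_{B_\rho}$, we obtain the form used below.

\begin{cor}
Under the assumptions of Theorem \ref{wolff}, for $0<\rho\le R$,
\begin{equation}\label{low}
u(0)-\min_{\partial B_R}u\ge\int_0^\rho m(s)\frac{ds}s+m(\rho)\Big(\log\frac R\rho-C_*\Big).
\end{equation}
\end{cor}

\section{The $\sup+\inf$ inequality}\label{sS}
From now on $m(r)$ is given by \eqref{m} with $f=he^u$. We start with a standard form of the Harnack inequality.

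\begin{lm}\label{harn}
Let $\Gamma$ be a compact connected set of diameter at most $4r$. Suppose that in the $\delta r$-neighbourhood of $\Gamma$ the function $u$ solves \eqref{eq}, with $0\le h\le b$ and $r^ne^u\le K$. Then there are $\nu\in(0,1]$ and $C$, depending only on $n,b,K,\delta$, such that
$$\max_\Gamma(u+n\log r)\le\nu\min_\Gamma(u+n\log r)+C .$$
\end{lm}

\begin{proof}
By scaling we may take $r=1$. The function $w=\log K-u$ is nonnegative and $|\Delta_nw|\le bK$. Serrin's Harnack inequality \cite{Ser} gives $\sup w\le C(\inf w+1)$ on each ball of radius $\delta/4$ centred on $\Gamma$. A bounded number of such balls covers $\Gamma$, so $\max_\Gamma w\le C(\min_\Gamma w+1)$.
\end{proof}

Next we define
$$F(s)=ns^{n-1}-\frac{n-1}ns^n,\qquad m_\sigma=n\Big(1+\frac1{\kappa_\sigma}\Big).$$
Since $F'(s)=(n-1)(n-s)s^{n-2}$, the function $F$ decreases from $n^{n-1}$ to $0$ on $[n,\frac{n^2}{n-1}]$. Equation \eqref{kappa} says that $m_\sigma$ is the point of this interval where
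\begin{equation}\label{Fm}
F(m_\sigma)=\Big(1-\frac1\sigma\Big)n^{n-1} .
\end{equation}
Note that $n<m_\sigma\le m_1=\frac{n^2}{n-1}$. The next lemma is an $n$-dimensional, quantitative version of the mass bound of \cite{CL}. It rests on Talenti's level set method \cite{Tal}, which is also used in \cite{Esp}.

\begin{lm}\label{iso}
Let $u$ solve \eqref{eq}, and let $D\Subset\Omega$ be an open set with $u>t_0$ in $D$ and $u=t_0$ on $\partial D$. Assume that $m_D:=(\frac1{n\omega_n}\int_Dhe^u)^{\frac1{n-1}}\ge\delta>0$. Then for every $c>0$
$$m_D\ge m_\sigma-C(n,\sigma,\delta)\Big(c\,e^{t_0}|D|+\int_D\dist(h,[c,\sigma c])\,e^u\Big).$$
\end{lm}

\begin{proof}
We may assume $m_D<m_\sigma$. For $t\ge t_0$ let
$$D_t=D\cap\{u>t\},\qquad Y(t)=|D_t|,\qquad M(t)=\int_{D_t}he^u=n\omega_n\,g(t)^{n-1},$$
the last identity defining $g\geq 0$. Testing the equation with $(u-t)_+\chi_D$ gives $-\frac d{dt}\int_{D_t}|\nabla u|^n=M(t)$ for a.e. $t$. The isoperimetric inequality, the coarea formula and H\"older's inequality then give
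$$n^n\omega_nY^{n-1}\le\operatorname{Per}(D_t)^n\le M\,(-Y')^{n-1},$$
that is, $nY\le-gY'$ almost everywhere. Hence
$$n\int_De^u-ne^{t_0}|D|=n\int_{t_0}^\infty e^tY\,dt\le\int_{t_0}^\infty e^tg\,(-Y')\,dt\le\int_Dg(u)e^u .$$

Let $\Phi(s)=\frac1\sigma(n-s)_+-(s-n)_+$. This function is decreasing, and $|\Phi|\le n$ on $[0,m_\sigma]$. Moreover $h'\Phi(s)\le c(n-s)$ for every $h'\in[c,\sigma c]$. Therefore
\begin{equation}\label{iso1}
\int_D\Phi(g(u))\,he^u\le n\,c\,e^{t_0}|D|+n\int_D\dist(h,[c,\sigma c])\,e^u .
\end{equation}
For $0\le y\le M(t_0)$, the set $\{x\in D:\ M(u(x))\le y\}$ has measure at least $y$ with respect to $he^udx$. As $\Phi$ is decreasing, the left-hand side of \eqref{iso1} is at least $n\omega_nG(m_D)$, where
$$G(s)=\int_0^s(n-1)\tau^{n-2}\Phi(\tau)\,d\tau=\begin{cases}F(s)/\sigma&\hbox{if }s\le n,\\ F(s)-F(m_\sigma)&\hbox{if }s\ge n.\end{cases}$$
Now $G>0$ on $(0,m_\sigma)$, $G(m_\sigma)=0$ and $G'(m_\sigma)<0$. So $m_\sigma-s\le C\,G(s)$ on $[\delta,m_\sigma]$, and the lemma follows.
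\end{proof}

Theorem \ref{main} will be deduced from the following normalized statement.

\begin{pro}\label{core}
Let $u\in C^1(\overline{B_R})$ solve \eqref{eq} in $B_R$ with $a\le h\le\sigma b$. Assume that, for some $C_0>0$ and $c\in[a,b]$,
\begin{gather}
u(0)=0,\qquad-m_\sigma\log R-C_0\le u\le C_0\quad\hbox{in }B_R,\label{h1}\\
\fint_{B_r}\dist(h,[c,\sigma c])\le C_0\frac{\log 2r}{\log R}\qquad\hbox{for }1\le r\le\sqrt R .\label{h2}
\end{gather}
There are positive constants $\epsilon\le\frac12$, $\alpha$, $C$, $R_0$, depending only on $n,a,b,\sigma,C_0$, such that for $R\ge R_0$ and $\rho=R^\epsilon/4$
\begin{gather}
e^u\le C(1+|x|)^{-n-\alpha}\quad\hbox{in }\overline{B_\rho},\label{c1}\\
m(\rho)\ge m_\sigma-C\rho^{-\alpha}-C\int_{B_\rho}\dist(h,[c,\sigma c])\,e^u,\label{c2}\\
\min_{\overline{B_R}}u\le-m_\sigma\log R+C .\label{c3}
\end{gather}
\end{pro}

\begin{proof}
\emph{Step 1: upper bound for the mass.} By \eqref{low} and \eqref{h1},
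$$m(R^\epsilon)\big((1-\epsilon)\log R-C_*\big)\le m_\sigma\log R+C_0 .$$
So for $0<\epsilon\le\frac12$ and $R$ large, depending on $\epsilon$,
\begin{equation}\label{up}
m(R^\epsilon)\le(1+4\epsilon)m_\sigma .
\end{equation}
In particular $m(\sqrt R)\le3m_\sigma$ and $\int_{B_{\sqrt R}}e^u\le C$.

\medskip
\emph{Step 2: almost all this mass lies in a fixed ball.} Let $D(t)$ be the component of $\{u>t\}\cap B_R$ containing $0$. By Lemma \ref{harn} there is $T_0$ with $u>-T_0$ in $B_1$. Hence there is a fixed $\delta>0$ such that $m_{D(t)}\ge m(1)\ge\delta$ for all $t\le-T_0$.

Let $T>T_0$. By Lemma \ref{harn} again, if $u(y)>-T$ and $B_2(y)\subset B_R$, then $\int_{B_1(y)}he^u$ is bounded below by a positive constant depending on $T$. If $D(-T)$ meets $\partial B_{3N}$, it meets all the spheres $\partial B_{3j}$ with $j\le N$, which produces $N$ disjoint balls of this kind. By Step 1 there is thus $L=L(T)\ge1$ such that $D(-T)\subset B_L$ for large $R$.

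Since
$$\int_{-T}^{-T_0}e^t|D(t)|\,dt\le\int_{B_L}e^u\le C,$$
with $C$ independent of $T$, some $t\in[-T,-T_0]$ satisfies $e^t|D(t)|\le C/(T-T_0)$. Lemma \ref{iso} on $D(t)$ and \eqref{h2} give
$$m(L)\ge m_\sigma-\frac C{T-T_0}-\frac{C(T)}{\log R} .$$
So for every $\epsilon>0$ there is $L=L(\epsilon)$ such that $m(L)\ge m_\sigma-\epsilon$ for large $R$. Together with \eqref{up}, this yields
\begin{equation}\label{neck}
\int_{B_{R^\epsilon}\setminus B_L}he^u\le C(n)\,\epsilon .
\end{equation}

\medskip
\emph{Step 3: decay.} We claim that, if $\epsilon$ is small,
\begin{equation}\label{eps}
|x|^ne^{u(x)}\le8^n\qquad\hbox{for }2L\le|x|\le R^\epsilon/2 .
\end{equation}
Suppose that this fails at $x$, and let $r=|x|/2$. Let $y$ maximize $(r-|y-x|)^ne^{u(y)}$ on $\overline{B_r(x)}$, and put $\mu=e^{-u(y)/n}$. Then $r-|y-x|>4\mu$, and so $\mu^ne^u\le2^n$ in $B_{2\mu}(y)$. Lemma \ref{harn} gives $\int_{B_\mu(y)}he^u\ge\eta_0$ for some $\eta_0=\eta_0(n,a,b,\sigma)>0$. This contradicts \eqref{neck} if $C(n)\epsilon<\eta_0$.

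We now fix such an $\epsilon$, with also $\gamma:=m_\sigma-\epsilon-n>0$. This fixes $L$ as well. For $4L\le r\le\rho$, inequality \eqref{low} in the ball $B_r$ gives
$$\min_{\partial B_r}u\le-m(L)\Big(\log\frac rL-C_*\Big)\le-(n+\gamma)\log r+C .$$
By \eqref{eps} we may apply Lemma \ref{harn} to $\Gamma=\partial B_r$. We obtain $\max_{\partial B_r}u\le-(n+\nu\gamma)\log r+C$. Since $u\le C_0$, this proves \eqref{c1} with $\alpha=\nu\gamma$.

\medskip
\emph{Step 4: conclusion.} Let $t_0=\max_{\partial B_\rho}u$. By \eqref{c1}, for large $R$ we have $t_0\le-T_0$. Moreover $D(t_0)\subset B_\rho$ and $e^{t_0}|D(t_0)|\le C\rho^{-\alpha}$. So Lemma \ref{iso} gives \eqref{c2}.

Summing over dyadic annuli and using \eqref{h2} and \eqref{c1}, we find
$$\int_{B_\rho}\dist(h,[c,\sigma c])\,e^u\le\frac C{\log R}\sum_{j\ge0}(j+1)2^{-j\alpha}\le\frac C{\log R} .$$
Hence $m(\rho)\ge m_\sigma-C/\log R$. Furthermore, \eqref{c1} and $m(1)\ge\delta$ imply $m(s)\ge m(\rho)-Cs^{-\alpha}$ for $1\le s\le\rho$. Inserting these bounds in \eqref{low} gives
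$$-\min_{\overline{B_R}}u\ge m(\rho)\log R-C\ge m_\sigma\log R-C .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\kappa=\kappa_\sigma$. We may assume $\overline{B_r(x)}\subset\Omega$. Let $x_0$ be a maximum point in $B_r(x)$ of
$$\Psi(y)=u(y)+n(1+\kappa)\log(r-|y-x|).$$
Put $d=\frac12(r-|x_0-x|)$, $\mu=e^{-u(x_0)/n}$ and $R=d/\mu$. The function $U(y)=u(x_0+\mu y)+n\log\mu$ solves \eqref{eq} in $B_R$ with weight $h(x_0+\mu y)$. It satisfies $U(0)=0$ and $U\le n(1+\kappa)\log2$.

We check \eqref{h2} for $R>1$, with $c=V_{B_\mu(x_0)}$. For $1\le s\le\sqrt R$ we have $\mu s\le\frac12R^{-1/2}$. So by \eqref{LMO} the mean oscillation of $V$ on $B_{\mu s}(x_0)$ is at most $2b/\log R$. Comparing the means on consecutive dyadic balls gives
$$\fint_{B_{\mu s}(x_0)}|V-c|\le C\,\frac{\log2s}{\log R} .$$
Since $\dist(h,[c,\sigma c])\le\sigma|V-c|$, condition \eqref{h2} holds with some $C_0=C_0(n,b,\sigma)\ge n(1+\kappa)\log2$.

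It follows that
$$\min_{\overline{B_R}}U\le-m_\sigma\log R+C .$$
Indeed, this is obvious if $R<R_0$ or if the lower bound in \eqref{h1} fails, and otherwise it is \eqref{c3}. Now $\log R=\log d+u(x_0)/n$ and $m_\sigma=n(1+1/\kappa)$. Multiplying by $\kappa$, we get
$$u(x_0)+\kappa\inf_{B_r(x)}u+n(1+\kappa)\log d\le C .$$
Thus $\Psi(x_0)+\kappa\inf_{B_r(x)}u\le C$. Since $\Psi(x)\le\Psi(x_0)$, this gives \eqref{ball}.
\end{proof}

\section{Optimality of the constants}\label{sO}

\begin{proof}[Proof of Theorem \ref{opt}]
For $0\le\eta\le1$ let $V_\eta(r)=1+\eta\min\{1,(2-r)_+\}$. Let $H=\sigma V_\eta$ for $r<1$, and $H=V_\eta$ for $r\ge1$. For a radial solution $W$ of $-\Delta_nW=H(|y|)e^W$, the functions $m=-rW'$ and $E=r^ne^W$ satisfy
$$r(m^{n-1})'=HE,\qquad rE'=(n-m)E,\qquad\hbox{and hence}\qquad (F(m))'=HE' .$$
On $[0,1]$ we take for $W$ the bubble \eqref{bubble} with $c=\sigma(1+\eta)$, $y_0=0$ and $\lambda$ chosen so that $m(1)=n$. Then $W(0)$ and $W(1)$ are bounded uniformly in $\eta$, and $\sigma(1+\eta)E(1)=F(n)=n^{n-1}$. We continue $W$ for $r>1$ by solving the system above. Integrating by parts and using \eqref{Fm}, we find
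\begin{equation}\label{ode}
F(m(r))=F(m_\sigma)+V_\eta(r)E(r)+\eta\int_1^{\min\{r,2\}}E(s)\,ds,\qquad r\ge1 .
\end{equation}
Hence $n\le m<m_\sigma$ for $r\ge1$, so $W$ is global and $E(r)\ge E(1)r^{n-m_\sigma}$. Using \eqref{ode} once more, together with the monotonicity of $m$, we get $m\le m_\sigma-\gamma\eta$ everywhere, with $\gamma=\gamma(n,\sigma)>0$.

For $0<\mu<1$, the function $u(x)=W(|x|/\mu)-n\log\mu$ solves \eqref{eq} in $B_1$ with $h=H(|x|/\mu)$. It satisfies
$$u(0)\ge n\log\frac1\mu-C,\qquad\inf_{B_1}u\ge\Big(-\frac n{\kappa_\sigma}+\gamma\eta\Big)\log\frac1\mu-C .$$
Taking $\eta=0$ and $\mu\to0$ proves (i).

For (ii) take $\mu$ small and $\eta=\varphi(\mu)$. By concavity of $\varphi$, the function $V(x)=V_\eta(|x|/\mu)$ satisfies
$$|V(x)-V(y)|\le\varphi(\mu)\min\{1,|x-y|/\mu\}\le\varphi(|x-y|).$$
On the other hand $u(0)+\kappa_\sigma\inf_{B_1}u\ge\kappa_\sigma\gamma\,\varphi(\mu)\log\frac1\mu-C$, which is unbounded.
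\end{proof}

\begin{proof}[Proof of Theorem \ref{add}]
Replacing $u_k$ by $u_k+\log h_k(0)$, and changing $a,b,\varphi$ accordingly, we may assume $h_k(0)=1$. We may also assume that $Q_k=u_k(0)+(n-1)\inf_{B_1}u_k$ converges to its upper limit and is bounded from below. Theorem \ref{main} then gives $u_k\le u_k(0)+C$ in $B_{1/2}$.

Let $\mu_k=e^{-u_k(0)/n}$, $R=R_k=(1-\frac1k)/\mu_k$ and $U_k(y)=u_k(\mu_ky)+n\log\mu_k$. Then
\begin{equation}\label{Q}
Q_k\le(n-1)\Big(\min_{\overline{B_R}}U_k+m_1\log R\Big)+o(1).
\end{equation}
So Proposition \ref{core} applies to $U_k$ in $B_{R/2}$, with $\sigma=c=1$. On the corresponding ball $B_\rho$ the rescaled weight differs from $1$ by at most $\varphi(R^{-1/2})$. Thus \eqref{c1} and \eqref{c2} give
\begin{equation}\label{mo}
m(\rho)\ge m_1-o(1/\log R).
\end{equation}
By Lemma \ref{harn}, the $C^{1,\alpha}$ estimates and \eqref{c1}, a subsequence of $U_k$ converges in $C^1_{loc}(\R^n)$ to a bubble $U$ with $c=1$. Since $U(0)=0$, its parameter satisfies $\lambda\ge1$. Therefore
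\begin{equation}\label{asy}
\lim_{|y|\to\infty}\big(U(y)+m_1\log|y|\big)=\frac n{n-1}\log\frac{c_n}\lambda\le\frac n{n-1}\log c_n .
\end{equation}

Let $f=\chi_{B_\rho}(-\Delta_nU_k)$, and let $v\in W^{1,n}_0(B_R)$ solve $-\Delta_nv=f$. Then $0\le v\le U_k-\min_{\overline{B_R}}U_k$. By \eqref{c1} there is a fixed $C'$ such that $f\le\alpha C'|y|^{-n-\alpha}$. For a large fixed $L$ and $L\le|y|\le R$, define
$$w(y)=\int_{|y|}^R\big(m(\rho)^{n-1}-C's^{-\alpha}\big)^{\frac1{n-1}}\frac{ds}s .$$
Then $-\Delta_nw=\alpha C'|y|^{-n-\alpha}\ge f$.

Suppose that $v\le w$ on $\partial B_L$. By comparison $0\le v\le w$ in $B_R\setminus B_L$, and so $R|\nabla v|\le R|\nabla w|<m(\rho)$ on $\partial B_R$. This is impossible, because $\fint_{\partial B_R}(R|\nabla v|)^{n-1}=m(\rho)^{n-1}$. Hence
$$\max_{\partial B_L}U_k-\min_{\overline{B_R}}U_k\ge w|_{\partial B_L}\ge m(\rho)\log\frac RL-CL^{-\alpha} .$$
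Combining this with \eqref{Q} and \eqref{mo}, we get
$$\lim_{k\to\infty}Q_k\le(n-1)\Big(\max_{\partial B_L}U+m_1\log L+CL^{-\alpha}\Big).$$
Letting $L\to\infty$ and using \eqref{asy} proves the inequality. The equality case is a direct computation from \eqref{bubble}.
\end{proof}

\section{General quantization result}\label{sQ}
Fix $\delta>0$ such that $\overline{B_{2\delta}(p)}\subset\Omega$ contains no other point of $\mathcal S$. We use the following description of the blow-up. It is proved in the appendix, along the lines of \cite{LS,EL1}.

\begin{lm}\label{sel}
Under the assumptions of Theorem \ref{quant}, along a subsequence there are $N\ge1$ sequences $x_k^i\to p$ with the following properties, where $\mu_k^i=e^{-u_k(x_k^i)/n}\to0$ and $d_k(x)=\min_i|x-x_k^i|$.
\begin{enumerate}
\item[(i)] $\mu_k^i=o(|x_k^i-x_k^j|)$ for $i\ne j$.
\item[(ii)] $h_k(x_k^i+\mu_k^iy)$ tends in $L^1_{loc}(\R^n)$ to a constant $c^i>0$, and $u_k(x_k^i+\mu_k^iy)+n\log\mu_k^i$ tends in $C^1_{loc}(\R^n)$ to a bubble \eqref{bubble} with $c=c^i$.
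\item[(iii)] $d_k^ne^{u_k}\le C$ in $B_{2\delta}(p)$.
\end{enumerate}
\end{lm}

\begin{proof}[Proof of Theorem \ref{quant}]
By (i) and (ii),
\begin{equation}\label{in}
\lim_{L\to\infty}\lim_{k\to\infty}\int_{\bigcup_iB_{L\mu_k^i}(x_k^i)}h_ke^{u_k}=Nc_n\omega_n .
\end{equation}
Recall that $c_n=n\,m_1^{n-1}$ and $m_1>n$. So we can fix $L_0$ and $\gamma>0$ such that, for large $k$, the quantity \eqref{m} relative to each ball $B_{L_0\mu_k^i}(x_k^i)$ is at least $n+\gamma$.

Let $x\in B_\delta(p)$, and suppose that $r=d_k(x)=|x-x_k^i|\ge4L_0\mu_k^i$. Choose $r'\in[\frac r4,\frac r2]$ such that the sphere $\partial B_{r'}(x_k^i)$ has distance at least $\frac r{16N}$ from all the points $x_k^j$. Let $\Gamma$ be the union of this sphere and the radial segment joining it to $x$. Since $B_r(x)$ contains none of the points $x_k^j$, we have $d_k\ge\frac r{16N}$ on all of $\Gamma$.

Inequality \eqref{low} in $B_{r'}(x_k^i)$ gives
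$$\min_\Gamma(u_k+n\log r)\le-\gamma\log\frac r{\mu_k^i}+C .$$
By (iii), Lemma \ref{harn} applies to $\Gamma$. It yields, with $\alpha=\nu\gamma$,
$$e^{u_k(x)}\le C(\mu_k^i)^\alpha|x-x_k^i|^{-n-\alpha} .$$
Hence for $L\ge4L_0$ the integral of $h_ke^{u_k}$ over $B_\delta(p)\setminus\bigcup_iB_{L\mu_k^i}(x_k^i)$ is at most $CL^{-\alpha}$. Together with \eqref{in}, this gives $\beta_p=Nc_n\omega_n$.
\end{proof}

Assumption \eqref{VMO} cannot be replaced by convergence of $h_k$ in $L^s$ for all $s<\infty$. To see this, take the solutions of Section \ref{sO} with $\eta=0$, $\sigma>1$ and $\mu\to0$. Their weights tend to $1$ in every such $L^s$. Since $m>n$ for $r>1$, we have $E(r)\to0$ as $r\to\infty$. So \eqref{ode} gives $\beta_0=n\omega_nm_\sigma^{n-1}<c_n\omega_n$.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{sel}]
Let $x_k^1$ be a maximum point of $u_k$ in $\overline{B_{2\delta}(p)}$. Suppose that $x_k^1,\dots,x_k^l$ have been chosen, and define $d_k$ by means of these points. If (iii) fails, let $x_k^{l+1}$ maximize $d_k^ne^{u_k}$ on $\overline{B_{2\delta}(p)}$, and pass to a subsequence along which the maximum tends to infinity. In all cases $u_k(x_k^i)\to\infty$, so $x_k^i\to p$ by \eqref{conc}.

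The choice of $x_k^{l+1}$ means that $\mu_k^{l+1}=o(d_k(x_k^{l+1}))$. Also $\mu_k^i=o(|x_k^{l+1}-x_k^i|)$ for $i\le l$, since otherwise (ii) for the index $i$ would bound $d_k^ne^{u_k}$ at $x_k^{l+1}$ along a subsequence. So (i) is preserved.

We check (ii) for each newly chosen point, including the first. By maximality, the rescaled functions vanish at $0$ and are at most $o(1)$ on compact sets. By \eqref{VMO}, a subsequence of the rescaled weights tends in $L^1_{loc}$ to a constant $c\ge0$. Lemma \ref{harn} and the $C^{1,\alpha}$ estimates give a limit $U\le0$ with $-\Delta_nU=ce^U$ in $\R^n$ and $\int e^U<\infty$. If $c=0$, then $U$ is constant by the Liouville theorem for $n$-harmonic functions \cite{HKM}, which is impossible. So $c>0$, and $U$ is a bubble by \cite{Esp}.

By (i) and (ii), each point contributes the mass $c_n\omega_n$. The total mass is bounded, so the process stops after finitely many steps, and then (iii) holds.
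\end{proof}

\end{document}
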